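\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hK}{\hat{\mathcal{K}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\NS}{\mathrm{NS}_{F}(\mathcal{U})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\title{On rational recursion operators and universal Abelian coverings
of evolution equations}
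\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which rational recursion operators of a $(1+1)$-dimensional
evolution system act on the nonlocal symmetries associated with its universal
Abelian covering. They are exactly the operators that can be assembled from
differential operators and inverses of scalar first-order ones. This proves
Khor'kova's conjecture for all integro-differential recursion operators,
however deeply the integrals are nested. For general recursion operators the
conjecture is false: if the canonical densities of $\R$ have unbounded order,
then $(\R-\lambda)^{-1}$ acts for at most finitely many $\lambda$. For the
Korteweg--de Vries equation we find all the symmetries in question, show that
they are weakly nonlocal, and prove that the covering has only one level.
\end{abstract}

\section{Introduction}

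Recursion operators of an evolution system
\begin{equation}\label{ev}
\p\bu/\p t=\F(x,t,\bu,\bu_1,\dots,\bu_n),\qquad
\bu=(u^1,\dots,u^s)^T,\quad \bu_j=\p^j\bu/\p x^j,
\end{equation}
usually involve integrations and therefore lead out of the class of local
functions. One would like to have a single space of nonlocal symmetries on
which all of them act. A natural candidate comes from the universal Abelian
covering (UAC). It is obtained by adjoining the potentials of all conservation
laws, then the potentials of the conservation laws that depend on these, and so
on \cite{khor,kv}. Khor'kova \cite{khor} conjectured that recursion operators
extend to the space $\NS$ of symmetries (shadows) in this covering and preserve
it. We use the conjecture in the form recorded in \cite[Sec.~3]{ser}.

Sergyeyev \cite{ser} proved it for the weakly nonlocal operators
\begin{equation}\label{wnl}
\R=\sum_i a_iD^i+\sum_j\G_j\otimes D^{-1}\circ\boldsymbol{\gamma}_j ,
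\end{equation}
where $\G_j$ are symmetries and $\boldsymbol{\gamma}_j$ are cosymmetries. He
also showed that if the coefficients of (\ref{wnl}) and all $\R^k(\G_j)$ are
local, then the symmetries $\R^k(\bH)$ with $\bH$ local are weakly nonlocal,
that is, linear in the potentials of local conservation laws. Later work on
such operators dealt mostly with the locality of the hierarchies they produce,
see e.g.\ \cite{ser2,car}. Closest to our problem is the paper of Marvan
\cite{mar}. He showed that a triangular zero-curvature representation becomes
trivial in an iterated Abelian covering, and observed that a recursion operator
in the sense of Guthrie \cite{gut} built on such a representation has an
integro-differential form. On the other hand, inverse recursion operators are
known in examples to involve solutions of Lax pairs \cite{gh,mar}. To our
knowledge, it has not been determined when these can be replaced by functions
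of iterated potentials.

In Section \ref{s3} we give a necessary and sufficient condition for an
arbitrary rational recursion operator to act on $\NS$: its entries must lie in
the ring generated by differential operators and the operators $(D+a)^{-1}$.
Nothing like the conditions on $\G_j$ and $\boldsymbol{\gamma}_j$ is imposed on
the coefficients. For sufficiency we show that the $t$-part of the underlying
zero-curvature representation can be triangularized along with its $x$-part,
and then integrate as in \cite{ser,mar}. Necessity is a converse to Marvan's
result. It resembles Kolchin's theorem on Liouvillian solutions
\cite[Ch.~1]{vdps}, but needs its own proof, because the covering admits
arbitrary analytic functions of the potentials.

In Section \ref{s4} we show that the condition fails for almost all resolvents
$(\R-\lambda)^{-1}$ whenever the canonical densities of $\R$ have unbounded
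order, which is the usual sign of integrability by inverse scattering. The
conjecture is thereby settled under both of its readings. It is true if
recursion operators are understood as integro-differential expressions, and
false if they are understood in Guthrie's sense.

In Section \ref{s5} we compute $\NS$ for the Korteweg--de Vries (KdV) equation.
It is spanned by the two classical hierarchies (see \cite{rs} for their
history). Thus weak nonlocality, known from \cite{khor,ser} for the symmetries
produced by the recursion operator, holds for all of $\NS$. It follows that no
resolvent has even a single value in $\NS$ on the Galilean symmetry. We also
prove that the UAC of this equation stops at the first level. Coverings of the
KdV equation were studied by Igonin \cite{igo} and by Igonin and Manno
\cite{im}, who describe the relevant Lie algebras up to iterated central
extensions; our argument does not use these algebras. Section \ref{s6} contains
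further examples, and Appendices A and B contain four lemmas.

\section{Definitions and basic structures}\label{s2}

All functions below are complex analytic and depend on finitely many variables.
We fix a domain, i.e., a nonempty connected open set defined by conditions on
finitely many of $x,t,\bu,\bu_1,\dots$. The quotients of analytic functions on
it are called {\em local} and form a field $\cK$. The total derivatives are
denoted by $D$ and $D_t$, and $\F'=\sum_i(\p\F/\p\bu_i)D^i$.

We shall shrink the domain finitely many times without changing the notation.
Each implication below thus means that if the hypothesis holds on a domain,
then the conclusion holds on a subdomain. In particular, our equivalences are
valid if every condition is required near each point of a dense open set. When
we say that something does not exist, we mean that it exists on no subdomain.

\subsection{Towers of potentials}

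A function on the UAC involves only finitely many potentials, so it suffices to
consider finite parts of the covering, cf.\ \cite[App.~A]{ser}. A {\em tower}
is a chain $\cK=\cL_0\subset\dots\subset\cL_m=\cL$ in which $\cL_i$ is the field
of functions of the local variables and of $\omega_1,\dots,\omega_i$, and
\[
D(\omega_i)=\rho_i,\quad D_t(\omega_i)=\sigma_i,\qquad
\rho_i,\sigma_i\in\cL_{i-1},\quad D_t(\rho_i)=D(\sigma_i).
\]
We require that $\rho_i$ belong to $D(\cL_{i-1})$ on no subdomain. Elements of
towers are called {\em UAC functions}. Local functions have level $0$. A
function has level at most $k$ if it can be expressed through local variables
and potentials of conservation laws of level at most $k-1$. The space $\NS$
consists of the {\em UAC symmetries}, i.e., the UAC vector functions $\G$ with
$D_t(\G)=\F'(\G)$.

In any tower $\ker D$ consists of the functions of $t$ \cite[Prop.~3]{ser}.
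Indeed, if $f\in\cL_i$ depends on $\omega_i$ and $D(f)=0$, then solving
$f=\mathrm{const}$ for $\omega_i$ gives $g\in\cL_{i-1}$ with $D(g)=\rho_i$.

Every conservation law $(\rho,\sigma)$ over $\cL$ has a potential in $\cL$ or
in a one-step extension. For if $\rho=D(g)$ on some subdomain, then
$\sigma-D_t(g)$ is a function of $t$ and can be absorbed into $g$; otherwise we
adjoin a new variable.

\subsection{Differential modules}

By a {\em module} over a field with derivation $D$ we mean a finite-dimensional
vector space with an additive map $\nabla$ such that
$\nabla(fv)=D(f)v+f\nabla v$. In a basis we have $\nabla=D+A$, and a change of
basis adds to $\tr A$ a term $D(f)/f$. A module is {\em triangular} if it has a
complete flag of submodules. By the Jordan--H\"older theorem, submodules,
quotients and sums of triangular modules are triangular. For a monic
$b\in\cK[D]$, the module $\cK[D]/\cK[D]b$ is triangular if and only if $b$ is a
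product of operators $D+a$ with $a\in\cK$. For all this see
\cite[Ch.~2]{vdps}.

\subsection{Rational recursion operators}

Let $\cK((D^{-1}))$ be the skew field of formal series in $D^{-1}$. Its
elements $b^{-1}p$ with $b,p\in\cK[D]$ are called rational and form a skew
subfield, see e.g.\ \cite{car}. A {\em recursion operator} for (\ref{ev}) is an
$s\times s$ matrix $\R$ with rational entries such that
\begin{equation}\label{rec}
D_t(\R)=[\F',\R].
\end{equation}

Let $\cN=\cK[D]^s$ be the space of rows of differential operators, and put
$\cN_\R=\{P\in\cN\mid P\R\in\cN\}$. This is a left $\cK[D]$-submodule of finite
codimension $d$ over $\cK$, hence a free one of rank $s$. So $\cN_\R=\cN\fB$
for an $s\times s$ differential operator $\fB$, the {\em denominator} of $\R$,
and $\R=\fB^{-1}\fA$ with $\fA$ differential. We put
\[
M(\R)=\cN/\cN\fB,\qquad \nabla P=D\circ P .
\]
The map $P\mapsto P\R$ identifies $M(\R)$ with the module generated by the rows
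of $\R$ modulo differential operators. In particular, $d$ and $\fB$ are not
affected by extensions of $\cK$.

Given a symmetry $\bH$, we call a {\em value} of $\R(\bH)$ any solution $\G$ of
\begin{equation}\label{bt}
\fB(\G)=\fA(\bH),\qquad D_t(\G)=\F'(\G).
\end{equation}
Let us rewrite this as a first-order system. The operator
$\nabla_tP=D_t(P)+P\F'$ commutes with $\nabla$. By (\ref{rec}) we have
$(\nabla_tP)\R=\nabla_t(P\R)$, so $\nabla_t$ preserves $\cN_\R$. The formula
$\phi(P)=P(\G)$ identifies symmetries over $\cL$ with the $\cK$-linear maps
$\phi:\cN\to\cL$ that intertwine $\nabla,\nabla_t$ with $D,D_t$. Likewise,
$\phi_H(P)=(P\R)(\bH)$ is an intertwining map on $\cN_\R$, and (\ref{bt}) says
that $\phi$ extends $\phi_H$.

Choose a column $P=(P_1,\dots,P_d)^T$ of elements of $\cN$ representing a basis
of $M(\R)$, and write
\[
\nabla P=AP+k,\qquad \nabla_tP=BP+l,\qquad k,l\in(\cN_\R)^d .
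\]
An extension $\phi$ is determined by $\Omega=\phi(P)$, and it is intertwining
if and only if
\begin{equation}\label{gu}
D(\Omega)=A\Omega+\phi_H(k),\qquad D_t(\Omega)=B\Omega+\phi_H(l).
\end{equation}
The value $\G$ is a linear expression in $\Omega,\bH,D(\bH),\dots$ with local
coefficients. The identity $[\nabla,\nabla_t]P=0$ gives
\begin{equation}\label{zc}
D_t(A)-D(B)+[A,B]=0,\qquad \nabla_tk+Al=\nabla l+Bk ,
\end{equation}
so (\ref{gu}) is compatible. It is the Guthrie form \cite{gut} of $\R$, and its
general solution contains $d$ integration constants.

\begin{defi}
A recursion operator $\R$ {\em acts on} $\NS$ if for every $\bH\in\NS$ the
general solution of (\ref{bt}) consists of UAC functions, that is, the
solutions in some tower form an affine space of dimension $d$ over $\C$.
\end{defi}

For the operators (\ref{wnl}) one can take $A=B=0$, and (\ref{gu}) becomes the
extension constructed in \cite{ser}.

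\section{On the action of rational recursion operators}\label{s3}

Let $\cO$ be the subring of $\cK((D^{-1}))$ generated by $\cK[D]$ and all
$(D+a)^{-1}$ with $a\in\cK$. We are going to show that $\R$ acts on $\NS$
exactly when its entries lie in $\cO$. Both properties will be compared with
the triangularity of $M(\R)$.

Suppose first that (\ref{bt}) with $\bH=0$ has $d$ linearly independent
solutions in a tower $\cL$. The corresponding vectors $\Omega$ are independent
over $\cL$ as well: applying $D$ and $D_t$ to a shortest relation, with one
coefficient equal to $1$, shows that its coefficients are constants. These
vectors therefore form an invertible matrix $\Psi$, and $\nabla$ annihilates
the basis $\Psi^{-1}P$ of $\cL\otimes M(\R)$. So $M(\R)$ is triangular over
$\cL$. By Lemma~\ref{l2}(a) of Appendix~A it is triangular over $\cK$.

Conversely, let $M(\R)$ be triangular, with $d\geq1$. By Lemma~\ref{l2}(b) we
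may assume that both $A$ and $B$ are lower triangular. We construct an
invertible UAC matrix $\Psi$ with $D(\Psi)=A\Psi$ and $D_t(\Psi)=B\Psi$, cf.\
\cite[Prop.~5]{mar}. If $d=1$, then $(A,B)$ is a conservation law and $\Psi$ is
the exponential of its potential. If $d>1$, we split the matrices into blocks
of sizes $\lceil d/2\rceil$ and $\lfloor d/2\rfloor$ and set
\[
A=\begin{pmatrix}A_1&0\\A_3&A_2\end{pmatrix},\quad
B=\begin{pmatrix}B_1&0\\B_3&B_2\end{pmatrix},\quad
\Psi=\begin{pmatrix}\Psi_1&0\\\Psi_2Y&\Psi_2\end{pmatrix},
\]
where $\Psi_i$ has already been found for $(A_i,B_i)$. The remaining equations
are $D(Y)=\Psi_2^{-1}A_3\Psi_1$ and $D_t(Y)=\Psi_2^{-1}B_3\Psi_1$. They are
compatible by (\ref{zc}), so the entries of $Y$ are potentials. By induction
$\Psi$ has level at most $1+\lceil\log_2d\rceil$. The substitution
$\Omega=\Psi w$ now turns (\ref{gu}) into the compatible system
\[
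D(w)=\Psi^{-1}\phi_H(k),\qquad D_t(w)=\Psi^{-1}\phi_H(l).
\]
Hence the components of $w$ are potentials, each defined up to a constant, and
$\R$ acts on $\NS$.

It remains to relate triangularity to $\cO$. For a scalar rational $r$, let
$M(r)$ be the module generated by $r$ in $\cK((D^{-1}))/\cK[D]$. If
$\R=(r_{ij})$, then $M(\R)$ is a submodule of $\bigoplus_j\sum_iM(r_{ij})$, and
each $M(r_{ij})$ is a subquotient of $M(\R)$. So it suffices to identify the
set $\cO'$ of those $r$ for which $M(r)$ is triangular. An operator $r$ belongs
to $\cO'$ if and only if $br\in\cK[D]$ for some product $b$ of operators $D+a$.
Hence $\cO'\subset\cO$, and $\cO'$ contains the generators of $\cO$.

Now let $r_1,r_2\in\cO'$. Then $r_1+r_2\in\cO'$, because
$M(r_1+r_2)\subset M(r_1)+M(r_2)$. Choose a product $b_1$ of operators $D+a$
with $p=b_1r_1\in\cK[D]$. As $M(pr_2)\subset M(r_2)$, there is another such
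product $b_2$ with $b_2b_1r_1r_2=b_2pr_2\in\cK[D]$, so $r_1r_2\in\cO'$.
Therefore $\cO'=\cO$, and we have established

\begin{prop}\label{p1}
For a recursion operator $\R$ of (\ref{ev}) the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $\R$ acts on $\NS$;
\item[(ii)] the equation $\fB(\G)=0$ has $d$ linearly independent solutions in
$\NS$;
\item[(iii)] the module $M(\R)$ is triangular; for $s=1$ this means that the
monic denominator of $\R$ is a product of operators $D+a$ with local $a$;
\item[(iv)] all entries of $\R$ belong to $\cO$.
\end{itemize}
If they hold, $d\geq1$, and $\bH\in\NS$ has level at most $k$, then all values
of $\R(\bH)$ have level at most $1+\max(k,1+\lceil\log_2d\rceil)$.
\end{prop}

In particular, Khor'kova's conjecture holds for every recursion operator that
is a finite sum of products of local matrices, $D$ and $D^{-1}$. The proof of
the equivalence is unchanged if $\cK$ is replaced by a tower. It therefore also
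covers operators with nonlocal coefficients, such as those admitted in
\cite[Prop.~1]{ser}.

\section{On the resolvents of recursion operators}\label{s4}

Let $\R=\fB^{-1}\fA$ be a recursion operator with denominator $\fB$. The matrix
$\fA-\lambda\fB$ is invertible over $\cK(\lambda)((D^{-1}))$. Otherwise it would
be annihilated on the left by a nonzero row of differential operators,
polynomial in $\lambda$, whose leading coefficient in $\lambda$ would annihilate
$\fB$. Elementary row operations over $\cK(\lambda)[D]$ bring $\fA-\lambda\fB$
to a triangular form with monic diagonal entries, and this reduction can be
specialized to all but finitely many $\lambda\in\C$.

For these $\lambda$ the resolvent $(\R-\lambda)^{-1}$ exists and satisfies
(\ref{rec}). Its denominator is $\fA-\lambda\fB$, since the rows $P$ and
$P(\R-\lambda)$ are both differential if and only if $P\in\cN\fB$. Consequently
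the modules $M((\R-\lambda)^{-1})$ are specializations of a single module
$M_\lambda$ over $\cK(\lambda)$.

Let $S$ be an $s\times s$ matrix over $\cK((D^{-1}))$ such that
\begin{equation}\label{root}
\R S=S^{m+1}\quad\text{for some } m\geq1,
\end{equation}
and put $h_k=\tr\res S^k$, where $\res$ is the coefficient of $D^{-1}$. If
$s=1$ and $\R$ has order $m\geq1$, one can take $S=\R^{1/m}$. Then $h_k$ are the
canonical conserved densities of the formal symmetry $\R$ \cite{msy}. For
systems, (\ref{root}) also allows a root of a single diagonal entry of a
formally diagonalized $\R$. We say that the $h_k$ have {\em bounded order} if
there is $j_0$ such that no $\delta h_k/\delta\bu$ depends on $\bu_j$ with
$j>j_0$.

Assume that $(\R-\lambda)^{-1}$ acts on $\NS$ for infinitely many $\lambda$, on
subdomains that may depend on $\lambda$. We shall show that the $h_k$ have
bounded order, by expressing their generating series through a quotient of
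$M_\lambda$.

Put $\lambda=\mu^m$, $\eps=1/\mu$ and $\hK=\cK((\eps))$. Fix a component $u^I$
and let $\p_k=\p/\p u^I_k$, $\p_{-1}=0$, so that $[\p_k,D]=\p_{k-1}$. The
operators $D$, $\p_k$ and $E=\sum_{k\geq0}(-D)^k\p_k$ act on $\hK$
coefficientwise, and $\p_kf\to0$ in the $\eps$-adic topology for each $f$. By
telescoping,
\begin{equation}\label{tel}
\text{if } \p_ka=D(a_k)+a_{k-1}\ (k\geq0)\text{ and } a_k\to0,
\text{ then } E(a)=a_{-1}.
\end{equation}
Taking $a_k=\p_kf/f$, we get $E(D(f)/f)=0$. Hence a module $V$ over $\hK$ with
$\nabla=D+A$ has the invariant
\[
\kappa(V)=E(\tr A),
\]
which is additive in exact sequences. By Proposition~\ref{p1}, infinitely many
specializations of $M_\lambda$ are triangular. Lemma~\ref{l3} of Appendix~A
then shows that
\begin{equation}\label{alg}
\kappa(V)\text{ is algebraic over }\cK(\mu)\text{ for every quotient } V
\text{ of }\hK\otimes M_\lambda .
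\end{equation}

To produce a quotient we use the formal Birkhoff factorization familiar from
KP theory \cite{mul}. Solving order by order in $\eps$, write
\[
1-\eps S=TQ,\qquad T=1+\sum_{i\geq1}\eps^iT_i,\qquad
Q=1+\sum_{i\geq1}\eps^iQ_i,
\]
where the $T_i$ have negative order and the $Q_i$ are differential. Since
$Q=T^{-1}(1-\eps S)$, the orders of the $Q_i$ are bounded. Thus $Q$ is a
differential operator over $\hK$, and the factorization also holds over
$\hK((D^{-1}))$. By (\ref{root}),
\[
\R-\mu^m=\Big(\R-\sum_{i=0}^m\mu^{m-i}S^i\Big)(1-\eps S).
\]
Therefore $\fA-\mu^m\fB=\tilde QQ$, where $\tilde Q$ has bounded order in $D$.
Expanding $\tilde Q=(\fA-\mu^m\fB)Q^{-1}$ in powers of $\eps$, we see that
$\tilde Q$ is differential. So $Q$ is invertible over $\hK((D^{-1}))$, and
$M_Q=\hK[D]^s/\hK[D]^sQ$ is a quotient of $\hK\otimes M_\lambda$.

We next compute $\kappa(M_Q)$. The calculation is a variant of the known
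relation between residues and formal eigenfunctions, cf.\ \cite{wil}. Introduce
symbols $\varphi_k$, $k\geq0$, with $D(\varphi_k)=\varphi_{k+1}$. On the sums
$\sum f_k\varphi_k$ with $f_k\in\hK$, $f_k\to0$, define
$\int\sum f_k\varphi_k=\sum(-D)^kf_k$, and let $\delta f=\sum\p_k(f)\varphi_k$.
Then $\delta$ commutes with $D$, and $\int D=0$, $\int\delta=E$. The trace of
the residue of a commutator is a total derivative \cite{adl}, so
$\Tr=\int\tr\res$ vanishes on commutators. It follows that
\[
\chi(Y)=\Tr(\delta(Y)Y^{-1})
\]
satisfies $\chi(Y_1Y_2)=\chi(Y_1)+\chi(Y_2)$ for invertible matrices over
$\hK((D^{-1}))$.

If $Y$ and $Y^{-1}$ are differential, then $\chi(Y)=0$. If $Y$ is a triangular
differential operator with diagonal entries $D^{n_i}+y_iD^{n_i-1}+\cdots$, then
$\chi(Y)=\sum E(y_i)=-\kappa(M_Y)$. Row reduction thus gives
$\chi(Q)=-\kappa(M_Q)$. Moreover, $\chi(T)=E(\tr\res T)$. Finally,
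$\chi(1-\eps S)\in\cK(\mu)$, because $1-\eps S$, and hence its inverse, has
entries in the skew field $\cK(\mu)((D^{-1}))$.

The same formula defines an additive function $\tilde\chi$ on power series in
$\eps$ with constant term $1$, the inverses now being expanded in $\eps$. Here
$\tilde\chi(Q)=0$, because $Q^{-1}$ has differential coefficients, while
$\tilde\chi(T)=E(\tr\res T)=\chi(T)$. Consequently
\[
\chi(T)=\tilde\chi(1-\eps S)=-\sum_{k\geq1}\eps^k\Tr(\delta(S)S^{k-1})
=-\sum_{k\geq1}\frac{\eps^k}{k}E(h_k).
\]
Substituting this into $\chi(1-\eps S)=\chi(T)+\chi(Q)$, we find
\[
\sum_{k\geq1}\frac{\eps^k}{k}E(h_k)=-\kappa(M_Q)-\chi(1-\eps S).
\]
By (\ref{alg}) this series is algebraic over $\cK(\mu)$. The coefficients of
its minimal polynomial do not depend on $\bu_j$ for large $j$. Differentiating
the polynomial, we see that neither does the series. This proves

\begin{prop}\label{p2}
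Let $\R$ be a recursion operator for (\ref{ev}), let $S$ satisfy (\ref{root}),
and let $h_k=\tr\res S^k$. If $(\R-\lambda)^{-1}$ acts on $\NS$ for infinitely
many $\lambda\in\C$, then the components of
$\sum_kk^{-1}\mu^{-k}\,\delta h_k/\delta\bu$ are algebraic over $\cK(\mu)$, and
the $h_k$ have bounded order.

Hence, if the $h_k$ have unbounded order, then for all but finitely many
$\lambda$ the resolvent $(\R-\lambda)^{-1}$ is a recursion operator for
(\ref{ev}) that does not act on $\NS$.
\end{prop}

\section{The case of the Korteweg--de Vries equation}\label{s5}

In this section (\ref{ev}) is the equation $u_t=u_3+6uu_1$. We have
$F'=D^3+6D\circ u$, and the cosymmetries are the solutions of
$D_t(\gamma)=D^3(\gamma)+6uD(\gamma)$. The Lenard recursion operator is
\[
\R=JD^{-1},\qquad J=D^3+4uD+2u_1 .
\]
Both $D$ and $J$ map cosymmetries to symmetries. A symmetry $G$ gives the
conservation law $(G,D^2(G)+6uG)$. Its potentials $\gamma$ are cosymmetries,
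and the values of $\R(G)$ are the functions $J(\gamma)$. Choosing the
integration constants arbitrarily, put
\[
K_n=\R^n(u_1),\qquad \tau_n=\R^n(1+6tu_1),\qquad n\geq0 .
\]
The $K_n$ are total derivatives of local functions \cite{olv}. The $\tau_n$ are
weakly nonlocal, by the result of \cite{ser} quoted in the Introduction.

\subsection{Nonlocal symmetries}

For $f$ in a tower we define inductively the formal linearization
\[
f'=\sum_j\frac{\p f}{\p u_j}D^j+\sum_i\frac{\p f}{\p\omega_i}D^{-1}\circ\rho_i'
=\sum_{k\in\mathbb{Z}}X_k(f)D^k .
\]
The order of this series will be called the {\em order} of $f$; it is $-\infty$
if $f'=0$. The $X_k$ are vector fields with $X_k(\omega_i)\in\cL_{i-1}$, so on
$\cL_i$ they commute with $\p/\p\omega_i$, as do $D$ and $D_t$. For $k<0$ they
annihilate local functions. We have
\begin{equation}\label{lin}
(Df)'=D\circ f',\qquad (D_tf)'=D_t(f')+f'\circ F' .
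\end{equation}
By the chain rule it suffices to check this on the coordinates. For $\omega_i$
the second identity, multiplied by $D$ on the left, is the same identity for
$\rho_i$. The first identity means that $[X_k,D]=X_{k-1}$. The second shows
that a symmetry $G$ satisfies
\begin{equation}\label{fs}
D_t(G')=[F',G']+6D\circ G .
\end{equation}

If $G=D(\gamma)$, then
\begin{equation}\label{jl}
(J\gamma)'=\R\circ G'+2\gamma D+4G .
\end{equation}
So $\R$ raises a nonnegative order by two and preserves the leading
coefficient. In particular,
\begin{equation}\label{lead}
K_n'=D^{2n+1}+\cdots,\qquad \tau_n'=6tD^{2n+1}+\cdots .
\end{equation}

Let $G\neq0$ be any UAC symmetry and $N$ its order. We claim that $N$ is odd
and positive and that the leading coefficient of $G'$ has the form $a+bt$ with
constants $a,b$. By Lemma~\ref{l4} of Appendix~B we have $N\geq0$. The
coefficient of $D^{N+2}$ in (\ref{fs}) shows that the leading coefficient is a
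function $c(t)$. For $N\geq1$ the coefficient of $D^{N+1}$ shows that the next
one depends only on $t$ as well.

Let $N\leq1$. If $G$ is local, then $G=c_1(t)u_1+c_0(t)u+g(x,t)$, and the
determining equation reads
\[
(\dot c_1-6g)u_1+(\dot c_0-6g_x)u-6c_0uu_1+g_t-g_{xxx}=0 .
\]
Thus $G$ is a combination of $K_0$ and $\tau_0$, and $N=1$. If $G$ is not
local, let $\omega_i$ be the last variable on which it depends. Then
$\p G/\p\omega_i$ is a nonzero symmetry of order less than $N$. For $N=0$ this
contradicts Lemma~\ref{l4}, so there are no symmetries of order $0$. Hence it
is impossible for $N=1$ too.

Let $N\geq2$. Using also the coefficient of $D^N$ in (\ref{fs}), we obtain
\begin{equation}\label{top}
G'=c(t)D^N+c_1(t)D^{N-1}+\big(\tfrac13\dot cx+2Ncu+c_2(t)\big)D^{N-2}+\cdots .
\end{equation}
Let $Z$ be one of the vector fields $\p/\p x$ and
$\Gamma=\p/\p u-6t\,\p/\p x$. On local functions $[Z,D]=0$ and
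$[Z,D_t]=\nu D$, where $\nu=6Z(u)$. We extend $Z$ to a map from the given tower
to a larger one by taking for $Z(\omega_i)$, successively, a potential of the
conservation law $(Z(\rho_i),Z(\sigma_i)-\nu\rho_i)$. Both commutation
relations persist, and they imply that $Z(G)$ is a symmetry. Checking on the
coordinates as before, we also get $(Zf)'=Z(f')$. So (\ref{top}) yields
\begin{equation}\label{low}
(ZG)'=\tfrac13\dot c\,D^{N-2}+\cdots\ \text{ for } Z=\p/\p x,\qquad
(\Gamma G)'=2(Nc-t\dot c)D^{N-2}+\cdots .
\end{equation}

We now use induction on $N$. If $N$ is even, both coefficients in (\ref{low})
must vanish, which gives $c=0$, a contradiction. If $N$ is odd, both are
polynomials of degree at most one. The first shows that $c$ is at most
quadratic. The second shows that $(N-2)\ddot c=0$. This proves the claim.

By (\ref{lead}) we can lower the order of $G$ by subtracting a combination of
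$K_n$ and $\tau_n$, where $N=2n+1$. Repeating this, we reach a symmetry of
negative order, which is zero.

As a consequence, suppose that $G\in\NS$ is a value of
$(\R-\lambda)^{-1}(\tau_0)$. Write $G=D(\gamma)$ with a cosymmetry $\gamma$.
The denominator of $\R$ is $D\circ u_1^{-1}$, so (\ref{bt}) gives
\[
J(\gamma)-\lambda G=\tau_0+f(t)u_1 .
\]
If $G\neq0$, the left-hand side has order at least $3$ and the right-hand side
has order at most $1$. If $G=0$, then $\tau_0/u_1$ would be a function of $t$.
Both cases are impossible, and we arrive at

\begin{prop}\label{p3}
For the KdV equation the symmetries $K_n$ and $\tau_n$, $n\geq0$, form a basis
of $\NS$. In particular, every UAC symmetry is weakly nonlocal. For every
$\lambda\in\C$ the recursion operator $(\R-\lambda)^{-1}$ has no value in $\NS$
on the local symmetry $1+6tu_1$.
\end{prop}

So the conjecture cannot be rescued by a special choice of integration
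constants.

\subsection{Nonlocal conservation laws}

Let us show that a conservation law $(\rho,\sigma)$ of level one has a
potential of level one.

Let $\omega_\alpha$ be the potentials of local conservation laws on which it
depends, and let $\gamma_\alpha$ be the variational derivatives of their
densities. A local density with zero variational derivative is trivial
\cite{olv}, so we may assume that the $\gamma_\alpha$ are linearly independent
over $\C$. They are cosymmetries, and applying $D_t-D^3-6uD$ to a shortest
relation shows that they are independent over the functions of $t$. Hence their
Wronskian is nonzero. The negative part of $\omega_\alpha'$ is
$D^{-1}\circ\gamma_\alpha$, so $X_{-1-j}(\omega_\alpha)=(-D)^j\gamma_\alpha$
for $j\geq0$. It follows that in any tower the $\omega_\alpha$ and the local
variables are functionally independent. The derivatives
$\p_\alpha=\p/\p\omega_\alpha$ of functions of level one are therefore well
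defined, and they commute with $D$, $D_t$ and $X_k$.

Let $W$ and $W_\alpha$ be potentials of $(\rho,\sigma)$ and
$(\p_\alpha\rho,\p_\alpha\sigma)$. We have $W'=D^{-1}\circ\rho'$ and
$D^{-1}\circ D(W_\alpha)D^{-1}=W_\alpha D^{-1}-D^{-1}\circ W_\alpha$. So the
negative part of $W'$ is
\[
\sum_\alpha W_\alpha D^{-1}\circ\gamma_\alpha+D^{-1}\circ\gamma,\qquad
\gamma=X_{-1}(W)-\sum_\alpha W_\alpha\gamma_\alpha .
\]
Here $X_{-1}(W)=\res(D^{-1}\circ\rho')$ has level at most one, and
$\p_\beta X_{-1}(W)=X_{-1}(W_\beta)$. Take the negative part of
$\sigma'=D_t(W')+W'\circ F'$. The terms with $\gamma_\alpha$ cancel, and what
remains says that $\gamma$ is a cosymmetry.

By Proposition~\ref{p3} the symmetries $D(\gamma)$ and $J(\gamma)$ have level
at most one. So does $\gamma$, since
$2u_1\gamma=J(\gamma)-D^3(\gamma)-4uD(\gamma)$. Applying $D$ repeatedly, we
find that the same holds for all sums $\sum_\alpha W_\alpha D^j(\gamma_\alpha)$,
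and hence, by the Wronskian, for each $W_\alpha$.

Enlarge the list of $\omega_\alpha$ so that it contains the arguments of these
functions, with $W_\alpha=0$ for the new indices. The quantities
$c_{\alpha\beta}=\p_\alpha W_\beta-\p_\beta W_\alpha$ are annihilated by $D$
and $D_t$, so they are constants. On functions of level one
$X_{-1}=\sum\gamma_\alpha\p_\alpha$, whence
\begin{equation}\label{skew}
\p_\beta\gamma=\sum_\alpha c_{\alpha\beta}\gamma_\alpha,\qquad
X_{-1}(\gamma)=\sum_{\alpha,\beta}c_{\alpha\beta}\gamma_\alpha\gamma_\beta=0 .
\end{equation}

This forces $\gamma$ to be local. Indeed, $K_n$ and $\tau_0=D(x+6tu)$ are total
derivatives of local functions. If $\gamma$ were not local, then after
subtracting a local function we would have $X_{-1}(\gamma)=0$ and
$D(\gamma)=\sum_{n=1}^qa_n\tau_n$ with $a_q\neq0$. By (\ref{low}) the symmetry
$\Gamma^{q-1}D(\gamma)$ would have order $3$, with a nonzero multiple of $t$ as
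leading coefficient. It would therefore contain $\tau_1$ with a coefficient
$a\neq0$. Up to a multiple of $K_0$,
\[
\tau_1=D\big(6t(u_2+3u^2)+2xu\big)+2u .
\]
Thus $\Gamma^{q-1}\gamma$ would differ by a local function from $2aw$, where
$w$ is a potential for the density $u$. Then $X_{-1}\Gamma^{q-1}\gamma=2a\neq0$.
This is impossible, because $\Gamma$ commutes with $X_{-1}$.

Now (\ref{skew}) gives $c_{\alpha\beta}=0$, so $W_\alpha=\p_\alpha f$ for some
$f$ of level one. The conservation law $(\rho-D(f),\sigma-D_t(f))$ is local,
and $W-f$ is its potential. So $W$ has level at most one. Induction along a
tower gives

\begin{prop}\label{p4}
The universal Abelian covering of the KdV equation has only one level: every
UAC function depends only on local variables and potentials of local
conservation laws.
\end{prop}

\section{Applications}\label{s6}

The Calogero--Degasperis--Ibragimov--Shabat equation
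$u_t=u_3+3u^2u_2+9uu_1^2+3u^4u_1$ has the recursion operator
\[
\R=Y^{-1}(D+u^2-u_1/u)^2\,Y,\qquad Y=(D+2u^2)D^{-1}\circ u,
\]
which is not of the form (\ref{wnl}) with local coefficients \cite{car}. Both
$Y$ and $Y^{-1}$ lie in $\cO$, and $(D+u^2-u_1/u)^2-\lambda$ splits into
first-order factors. By Proposition~\ref{p1}, $\R$ and all its resolvents act
on $\NS$. So the hypothesis on the $h_k$ in Proposition~\ref{p2} cannot be
dropped.

For the Harry Dym equation $u_t=u^3u_3$, the operator
$\R=u^3D^3\circ uD^{-1}\circ u^{-2}$ acts on $\NS$ by \cite{ser}. We have
\[
\R-\lambda=u^3Y_\lambda\circ uD^{-1}\circ u^{-2},\qquad
Y_\lambda=D^3-\lambda u^{-2}D+\lambda u^{-3}u_1 .
\]
So the resolvent lies in $\cO$ if and only if $Y_\lambda^{-1}$ does, that is,
if and only if $Y_\lambda$ splits into first-order factors. A right factor
$D-a$ must satisfy
\[
D^2(a)+3aD(a)+a^3-\lambda u^{-2}a+\lambda u^{-3}u_1=0 .
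\]
The highest derivative of $u$ in $D^2(a)$ cannot cancel, so $a=a(x,t)$. The
coefficient of $u_1$ then gives $\lambda=0$. Thus $(\R-\lambda)^{-1}$ acts on
$\NS$ exactly for $\lambda=0$.

The modified KdV equation $u_t=u_3-6u^2u_1$ has the recursion operator
\[
\R=D^2-4D\circ uD^{-1}\circ u=D(D+2u)D^{-1}(D-2u),
\]
so $\R^{-1}$ acts on $\NS$, in contrast with the KdV case. Modulo total
derivatives and terms of degree at least four we have
$\res\R^{k/2}=-2k\,uu_{k-1}$. These densities have unbounded order, so by
Proposition~\ref{p2} only finitely many resolvents act.

Finally, the nonlinear Schr\"odinger system $u_t=u_2+2u^2v$,
$v_t=-v_2-2uv^2$ has the recursion operator
\[
\R=\begin{pmatrix}D+2uD^{-1}\circ v&2uD^{-1}\circ u\\
-2vD^{-1}\circ v&-D-2vD^{-1}\circ u\end{pmatrix}.
\]
Formal diagonalization \cite{msy} gives
$\R=Y\,\mathrm{diag}(R_1,R_2)\,Y^{-1}$, where $Y-1$ is off-diagonal of negative
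order and its coefficients contain only terms of degree at least two. The
series $S=Y\,\mathrm{diag}(R_1,0)\,Y^{-1}$ satisfies $\R S=S^2$. With the same
accuracy as above, $h_k=2k\,u_{k-1}v$. So here too only finitely many
resolvents act on $\NS$.

It would be interesting to characterize the finite exceptional set of
Proposition~\ref{p2}, and to find out for which systems the analogues of
Propositions~\ref{p3} and \ref{p4} hold.

\section*{Appendix A: On triangular modules}

For a simple submodule $U$ of a module $V$, let $V_U$ be the largest submodule
of $V$ all of whose composition factors are isomorphic to $U$.

\begin{lem}\label{l1}
Let $Z:V\to V$ be an additive map satisfying the Leibniz rule with respect to
some derivation of the ground field. If $[Z,\nabla]$ preserves $V_U$, then so
does $Z$.
\end{lem}

{\bf Proof.} The map $v\mapsto Zv \bmod V_U$ from $V_U$ to $V/V_U$ is linear
and commutes with $\nabla$. All composition factors of its image are isomorphic
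to $U$, so the image is zero by the maximality of $V_U$. $\square$

\begin{lem}\label{l2}
Let $V$ be a module over $\cK$.
\begin{itemize}
\item[(a)] If $\cL\otimes V$ is triangular for some tower $\cL$, then $V$ is
triangular.
\item[(b)] If $V$ is triangular and $\nabla_t=D_t+B$ commutes with $\nabla$,
then $V$ has a complete flag preserved by both $\nabla$ and $\nabla_t$.
\end{itemize}
\end{lem}

{\bf Proof.} Let $\nabla=D+A$, $d=\dim V$ and $a=\tr A/d$. We begin with a
remark. Suppose that, over some tower, $V=V_U$ for a line $U$ spanned by $v$,
with $\nabla v=a_0v$. Then $\tr A=da_0+D(f)/f$ for some $f\neq0$, so $f^{1/d}v$
is a nonzero element of $V^a=\ker(\nabla-a)$. This kernel is a vector space of
dimension at most $d$ over the functions of $t$.

(a) It suffices to descend one step, so let $V$ be defined over $\cL_{i-1}$ and
let $\tilde V=\cL_i\otimes V$ be triangular. By induction on $d$, it is enough
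to find a proper nonzero submodule of $V$ when $d>1$. The operator
$\p=\p/\p\omega_i$ acts on the coordinates in $\tilde V$ and commutes with
$\nabla$. Let $U\subset\tilde V$ be a one-dimensional submodule. By
Lemma~\ref{l1}, $\p$ preserves $\tilde V_U$.

If $\tilde V_U\neq\tilde V$, take the basis of $\tilde V_U$ in reduced echelon
form. The $\p$-derivatives of its vectors lie in $\tilde V_U$ and have zero
pivot coordinates, so they vanish. This basis spans the required submodule of
$V$.

If $\tilde V_U=\tilde V$, then $\p$ is a linear operator on the nonzero space
$\tilde V^a$. After shrinking the domain it has an eigenvector $v$, with
$\p v=c(t)v$. Then $v=e^{c(t)\omega_i}v_0$ with $v_0\in V$, and
$\nabla v_0=(a-c\rho_i)v_0$. So $v_0$ spans the required submodule.

(b) Again it suffices to find, for $d>1$, a proper nonzero subspace preserved
by both operators. Let $U$ be a one-dimensional submodule. By Lemma~\ref{l1},
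$V_U$ is such a subspace unless $V_U=V$. In the latter case put $b=\tr B/d$.
Then $D_t(a)=D(b)$, so $\nabla_t-b$ preserves $V^a\neq0$. In a basis of $V^a$
the equation $\nabla_tv=bv$ is a linear system of ordinary differential
equations in $t$. Any nonzero solution spans a suitable line. $\square$

\begin{lem}\label{l3}
Let $A$ be a $d\times d$ matrix over $\cK(\lambda)$. Suppose that for
infinitely many $\lambda\in\C$ the module defined by $\nabla=D+A$ is triangular
on some subdomain. Then, in the notation of Section~\ref{s4}, $\kappa(V)$ is
algebraic over $\cK(\mu)$ for every subquotient $V$ of $(\hK^d,\nabla)$.
\end{lem}

{\bf Proof.} We may replace $\hK$ by the algebraically closed field $\mathbb F$
of Puiseux series in $\eps$ over an algebraic closure of $\cK$. Let $\Bbbk$ be
the algebraic closure of $\cK(\mu)$ in $\mathbb F$. The derivations $D$ and
$\p_k$ extend to both fields, (\ref{tel}) remains valid, and each element of
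$\Bbbk$ is annihilated by $\p_k$ for large $k$.

Put $A_k=0$ for large $k$ and define downwards
\begin{equation}\label{ak}
A_{k-1}=\p_kA-D(A_k)+[A_k,A],\qquad k\geq0 .
\end{equation}
The operators $\nabla_k=\p_k+A_k$ satisfy $[\nabla_k,\nabla]=\nabla_{k-1}$. The
matrix $C=\nabla_{-1}$ is the characteristic element of Marvan \cite{mar0} and
Sakovich \cite{sak}. Let $\mathfrak a$ be the associative $\Bbbk$-algebra with
unit generated by $C$ and its iterated commutators with $\nabla$ and the
$\nabla_k$. The generators are matrices over $\cK(\lambda)$, regular in
$\lambda$ wherever $A$ is.

At each of the given values of $\lambda$, the flag preserved by $\nabla$ is
preserved by $\nabla_k=\p_k$ for large $k$. Taking commutators with $\nabla$,
we see that it is preserved by all $\nabla_k$, and hence by the generators of
$\mathfrak a$. Therefore, for any products $a,b,c$ of generators, the rational
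function $\tr([a,b]c)$ of $\lambda$ has infinitely many zeros. So it vanishes,
and $\tr([a,b]c)=0$ on all of $\mathfrak a$.

The radical $\mathfrak r$ of $\mathfrak a$ is the kernel of the form $\tr(ab)$.
It thus contains all commutators, and $\mathfrak a/\mathfrak r$ is a direct sum
of copies of $\Bbbk$. Commutation with $\nabla$ preserves $\mathfrak r$, since
$D\tr(ab)=\tr([\nabla,a]b)+\tr(a[\nabla,b])$, and the same holds for
$\nabla_k$. Hence these operators preserve the finite filtration of $\Bbbk^d$
by the subspaces $\mathfrak r^j\Bbbk^d$. On its quotients they commute with the
idempotents of $\mathfrak a/\mathfrak r$, because a derivation of a commutative
ring annihilates idempotents. We can therefore refine the filtration so that it
is still preserved by $\nabla$ and all $\nabla_k$, while $C$ acts on each
quotient as a scalar $c\in\Bbbk$.

Let $V$ be one of these quotients, tensored with $\mathbb F$. The matrices of
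$\nabla_k$ in a basis defined over $\Bbbk$ vanish for large $k$, so in any
basis of $V$ they tend to zero. Let $U\subset V$ be a simple submodule. As
$[\nabla_0,\nabla]=c$, Lemma~\ref{l1} shows successively that
$\nabla_0,\nabla_1,\dots$ preserve $V_U$. Taking the trace of (\ref{ak}) on
$V_U$ and using (\ref{tel}), we get $\kappa(V_U)=c\dim V_U$, whence
$\kappa(U)=c\dim U$. The argument can be repeated for $V/V_U$. Thus $\kappa$
takes values in $\Bbbk$ on all composition factors of $\mathbb F^d$, and the
lemma follows by additivity. $\square$

\section*{Appendix B: On symmetries of negative order}

We use the notation of Section~\ref{s5}. Outside the UAC the KdV equation does
have symmetries of negative order, namely the derivatives of squared
eigenfunctions. The idea below is that any such symmetry forces a relation of
$\mathfrak{sl}_2$ type among the $X_k$, which cannot hold in a tower.

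\begin{lem}\label{l4}
A UAC symmetry of the KdV equation of negative order is zero.
\end{lem}

{\bf Proof.} Let $G'=g_1D^{-1}+g_2D^{-2}+\cdots$. The coefficients of $D^1$ and
$D^0$ in (\ref{fs}) give $D(g_1)=-2G$ and $D(g_2)=0$. So
$\gamma=-\frac12X_{-1}(G)$ lies in the same tower as $G$ and satisfies
$D(\gamma)=G$. Moreover,
\begin{equation}\label{neg}
(D\gamma)'=-2\gamma D^{-1}+g_2(t)D^{-2}+O(D^{-3}),\quad
D_t(\gamma)-D^3(\gamma)-6uD(\gamma)=b(t)
\end{equation}
for some function $b(t)$. If $G$ is local, then $\gamma=0$ and $G=0$. We
proceed by induction on the height of the tower, assuming that $G\in\cL_m$ and
that the lemma holds in $\cL_{m-1}$. Put $\p=\p/\p\omega_m$.

Let $\tilde\cS$ be the set of all $\gamma\in\cL_m$ satisfying (\ref{neg}) with
some $g_2(t)$ and $b(t)$, and let $\cS$ be its subset defined by $g_2=b=0$.
Then $\p\tilde\cS\subset\cS$. Every $\gamma\in\tilde\cS$ has
$\gamma'=-2\gamma D^{-2}+\cdots$, so
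\begin{equation}\label{t1}
X_{-1}\gamma=0,\qquad X_{-2}\gamma=-2\gamma .
\end{equation}

Let $\gamma\in\cS$. Then $J\gamma$ is a symmetry, and by (\ref{jl}) and
(\ref{neg}) it has negative order. Hence $J\gamma=D\hat\gamma$, where
$\hat\gamma=-\frac12X_{-1}J\gamma\in\tilde\cS$. The map
$\gamma\mapsto\hat\gamma$ commutes with $\p$. From (\ref{neg}), the relation
$[X_{-1},D]=X_{-2}$ and the equality
\begin{equation}\label{d3}
D^3\gamma=D\hat\gamma-4uD\gamma-2u_1\gamma
\end{equation}
we obtain
\begin{equation}\label{t2}
\begin{aligned}
X_{-1}D\gamma&=-2\gamma, & X_{-1}D^2\gamma&=-2D\gamma,\\
X_{-2}D\gamma&=0, & X_{-2}D^2\gamma&=2D^2\gamma+8u\gamma-2\hat\gamma .
\end{aligned}
\end{equation}

Let $\cA_0$ be the $\cK$-span of $\gamma,D\gamma,D^2\gamma$ for all
$\gamma\in\cS$. The operators $\p$, $X_{-1}$ and $X_{-2}$ are $\cK$-linear, and
the first two preserve $\cA_0$. By (\ref{d3}), so does $D\p$. Formulas
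(\ref{t1}) and (\ref{t2}) show that $[X_{-1},X_{-2}]$ sends
$\gamma,D\gamma,D^2\gamma$ to $0,-4\gamma,-4D\gamma$. So on $\cA_0$ we have
\begin{equation}\label{sl2}
[X_{-1},X_{-2}]=2X_{-1}.
\end{equation}
Now put
\[
\cA=\{f\in\cL_m\mid\p^nf\in\cA_0\text{ for some }n\},\qquad
\cP=\{f\in\cL_m\mid\p^nf=0\text{ for some }n\}.
\]
Both spaces are preserved by $D$ and $X_{-1}$, hence by all $X_k$ with $k<0$.
Since $\p$ commutes with the $X_k$, relation (\ref{sl2}) holds on $\cA/\cP$.

The vector fields $X_k$ with $k<0$ have the form
$\sum_if_i\,\p/\p\omega_i$ with $f_i\in\cL_{i-1}$. If two such fields have
$f_i=0$ for $i<j$, then their commutator has $f_i=0$ for $i\leq j$. So the
$X_k$, $k<0$, generate a solvable Lie algebra. Let $\mathfrak n$ be its image
among the operators on $\cA/\cP$. Commutation with $D$ is a derivation of
$\mathfrak n$ taking $X_k$ to $X_{k-1}$, and it preserves
$[\mathfrak n,\mathfrak n]$. By (\ref{sl2}) the latter contains $X_{-1}$, and
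therefore all the generators. A solvable Lie algebra equal to its commutant is
zero, so $X_{-2}\cA\subset\cP$.

The function $\gamma$ associated with $G$ belongs to $\tilde\cS\subset\cA$. By
(\ref{t1}) it lies in $\cP$, and so does $G$. If $G\neq0$, the last nonzero
derivative $\p^nG$ is a symmetry of negative order in $\cL_{m-1}$, contrary to
the induction hypothesis. $\square$

\end{document}
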